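\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short derivation of the effective Hamiltonian\\ for a Lorentz gas in the Gross-Pitaevskii scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basti, Cenatiempo and Teta proved that a quantum particle moving among $N$ independent random obstacles, each carrying the potential $N^2V(Nx)$, is governed for large $N$ by $-\Delta+4\pi aW$. Here $a$ is the scattering length of $V$ and $W$ is the density of the obstacles. We give a short, self-contained proof of their theorem, based on one trial solution and two mean square estimates. It needs no condition on the distances between obstacles and no intermediate model of point charges. It also gives convergence of the resolvents in operator norm, at rate $N^{-1/2}$ in probability, under weaker assumptions on $V$ and $W$.
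\end{abstract}

\section{Introduction and main result}

Let $Y_N=\{y_1,\dots,y_N\}$ be independent random points of $\R^3$ with probability density $W$. We write $P_N$ for their joint law and $E$ for the expectation. The subject of this note is the large $N$ behavior of the Lorentz gas Hamiltonian
\[
H_N=-\Delta+\sum_{i=1}^N N^2V(N(x-y_i))\qquad\text{in }L^2(\R^3),
\]
where $V$ is a real potential of arbitrary sign.

At distances of order $1/N$ from an obstacle the two terms of $H_N$ have the same size. A wave function of bounded energy should therefore look, on that scale, like a multiple of the zero energy scattering solution $\phi_0$, which solves $(-\Delta+V)\phi_0=0$ and tends to $1$ at infinity. In integral form, $\phi_0$ and the scattering length $a$ are given by
\begin{equation}\label{eq:phi0}
\phi_0(x)+\int dz\,\frac{V(z)\phi_0(z)}{4\pi|x-z|}=1,\qquad 4\pi a=\int dz\,V(z)\phi_0(z).
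\end{equation}
Each obstacle then acts with strength $4\pi a/N$, and one is led to the operator
\[
H=-\Delta+4\pi aW .
\]
If $V,W\in L^2(\R^3)$, both $H_N$ and $H$ are selfadjoint on $H^2(\R^3)$ and bounded below, by the Kato-Rellich theorem. For $\zeta\in\mathbb C\setminus\sigma(H)$ we compare them by means of the operator norm
\[
d_N(\zeta)=\|(H_N-\zeta)^{-1}-(H-\zeta)^{-1}\|,
\]
with the convention that $d_N(\zeta)=+\infty$ if $\zeta\in\sigma(H_N)$. The norm of $L^p(\R^3)$ is written $\|\cdot\|_p$.

\begin{theorem}\label{th:main}
Suppose that $V\in L^1(\R^3,(1+|x|)dx)\cap L^2(\R^3)$, that $-\Delta+V$ has neither an eigenvalue nor a resonance at zero, and that the probability density $W$ belongs to $L^2(\R^3)$. Then for every $\zeta\notin\sigma(H)$ and every $\delta>0$ there is $L<\infty$ such that
\begin{equation}\label{eq:main}
P_N\big(d_N(\zeta)>LN^{-1/2}\big)\le\delta\qquad\text{for all large }N.
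\end{equation}
In particular, for all $\lambda>-\inf\sigma(H)$, $f\in L^2(\R^3)$, $\varepsilon>0$ and $\beta<1/2$,
\begin{equation}\label{eq:BCT}
\lim_{N\to\infty}P_N\big(N^\beta\|(H_N+\lambda)^{-1}f-(H+\lambda)^{-1}f\|_2>\varepsilon\big)=0,
\end{equation}
where the event includes the configurations for which $H_N+\lambda$ is not invertible.
\end{theorem}

\begin{remark}
The main theorem of Basti, Cenatiempo and Teta \cite[Theorem 1]{BCT} is \eqref{eq:BCT} for large $\lambda$, under the same spectral condition, with $V\in L^1((1+|x|^4)dx)\cap L^3$ and $W\in L^1\cap L^p$, $p>3$. By interpolation such $V$ and $W$ are in $L^2$, so that theorem is contained in Theorem~\ref{th:main}. The Gaussian fluctuations, which are the subject of \cite[Theorem 2]{BCT}, are not considered here.
\end{remark}

We now place the argument with respect to earlier work. The only previous proof of \eqref{eq:BCT} that we know is the one in \cite{BCT}, which builds on methods developed for perforated domains \cite{FOT} and for point interactions \cite{FHT}. It restricts to well separated configurations and then makes three successive approximations: a monopole expansion, a comparison with a system of point charges, and the continuum limit of that system. A recent approach by $\Gamma$-convergence \cite{CCF} concerns point interactions with negative scattering length at mutual distances at least of order $N^{-1/3}$, and gives no rate.

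From \cite[Section 3]{BCT} we keep the starting point. This is a rescaled system of Birman-Schwinger type (see also \cite{AGHH}), which is inverted at large $\lambda$ as a perturbation of its diagonal part. We then insert in this system a trial solution built from the solution of the \emph{limit} problem. This idea goes back to the effective field approximation of Foldy \cite{F}, and it was used for domains with spherical holes by G\'erard-Varet \cite{GV} and by H\"ofer and Jansen \cite{HJ}. The related view of multiple scattering equations as a Monte Carlo discretization appears in \cite{FA}.

What makes the proof short is that we average over the positions of the obstacles \emph{before} integrating in the microscopic variables. The latter then enter as translations of a square integrable Green function, and these do not change its $L^2$ norm. Hence the Green function is never expanded near a second obstacle, and close pairs need no separate treatment. No result of the works just quoted is used in the proof.

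\section{Line of the proof}\label{sec:line}

This section sets up the exact equations for the resolvent and introduces the trial solution. The assumptions of Theorem~\ref{th:main} hold throughout, and we leave aside the trivial case $V=0$. Constants $C$ may depend on $V$, $W$ and $\lambda$, but not on $N$, $Y_N$ or $f$.

For $\lambda>0$ the operator $(-\Delta+\lambda)^{-1}$ is the convolution with $g(x)=e^{-\sqrt\lambda|x|}/(4\pi|x|)$. We also set $g_0(x)=1/(4\pi|x|)$. Then
\begin{equation}\label{eq:green}
|g-g_0|\le\frac{\sqrt\lambda}{4\pi},\qquad
\|g\|_2^2=\frac1{8\pi\sqrt\lambda},\qquad
\|g(\cdot+h)-g\|_2^2\le\frac{|h|}{4\pi}.
\end{equation}
All three follow from $1-e^{-t}\le t$ and $(g*g)(h)=-\partial_\lambda g(h)=e^{-\sqrt\lambda|h|}/(8\pi\sqrt\lambda)$. Pairs of obstacles will be handled by Young's inequality: for $k\ge0$ and every $h\in\R^3$,
\begin{equation}\label{eq:young}
\int dy\,dy'\,W(y)W(y')\,k(y-y'+h)\le\|W\|_2^2\,\|k\|_1 .
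\end{equation}

\medskip\noindent
\emph{One obstacle.} Let $\h=L^2(\R^3,|V|dx)$ and note that $\|V\chi\|_1\le\|V\|_1^{1/2}\|\chi\|_\h$. The operator $K\chi=g_0*(V\chi)$ is Hilbert-Schmidt on $\h$, because $g_0^2\in L^1+L^\infty$ and $V\in L^1\cap L^2$. The spectral condition on $V$ says that $1+K$ is injective. Indeed, suppose that $(1+K)\chi=0$ with $\chi\ne0$. Then $\phi=-g_0*(V\chi)$ equals $\chi$ where $V\neq0$, so it is a nonzero solution of $(-\Delta+V)\phi=0$. Since $V\chi\in L^1\cap L^{6/5}$, we have $\phi\in L^6$ and $\nabla\phi\in L^2$, so $\phi$ is an eigenfunction or a resonance. By the Fredholm alternative,
\[
m:=\|(1+K)^{-1}\|<\infty .
\]
In particular \eqref{eq:phi0} has the unique solution $\phi_0=(1+K)^{-1}1$ in $\h$, and $\phi_0$ and $a$ are real.

\medskip\noindent
\emph{The exact system.} On $\h^N$ we use the norm $\|\chi\|^2=\frac1N\sum_i\|\chi_i\|_\h^2$. For a bounded continuous function $\varphi$ and for $\chi\in\h^N$ define
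\[
(U\varphi)_i(x)=\varphi\Big(y_i+\frac xN\Big),\qquad
(S\chi)(x)=\frac1N\sum_{j=1}^N\int dz\,g\Big(x-y_j-\frac zN\Big)V(z)\chi_j(z).
\]
Thus $U$ magnifies a function around each obstacle, and $S\chi$ is the field produced by the profiles $\chi_j$. By the Cauchy-Schwarz and Minkowski inequalities, for $f\in L^2(\R^3)$ and any configuration,
\begin{equation}\label{eq:US}
\|U(g*f)\|\le\|V\|_1^{1/2}\|g\|_2\|f\|_2,\qquad
\|S\chi\|_2\le\|V\|_1^{1/2}\|g\|_2\|\chi\| .
\end{equation}
Suppose that $\psi_N\in H^2(\R^3)$ and $(H_N+\lambda)\psi_N=f$. Convolving with $g$ and changing variables we obtain
\begin{equation}\label{eq:psiN}
\psi_N+SU\psi_N=g*f ,
\end{equation}
an identity between bounded continuous functions. We evaluate it at $y_i+x/N$ and use $N^{-1}g_0(x/N)=g_0(x)$ in the term $j=i$. The result is
\begin{equation}\label{eq:system}
M\,U\psi_N=U(g*f),\qquad M=1+K+T,
\end{equation}
where $K$ acts on each component and
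\begin{gather*}
(T\chi)_i(x)=\frac1N\sum_{j=1}^N\int dz\,t_{ij}(x-z)V(z)\chi_j(z),\\
t_{ij}(x)=g(y_i-y_j+x/N)\quad(i\ne j),\qquad t_{ii}(x)=(g-g_0)(x/N).
\end{gather*}

\medskip\noindent
\emph{The trial solution.} Let $\psi=(H+\lambda)^{-1}f$. The picture described in the introduction suggests that $U\psi_N$ is close to
\begin{equation}\label{eq:trial}
\tilde\chi_i=\psi(y_i)\,\phi_0,\qquad i=1,\dots,N.
\end{equation}
In Section~\ref{sec:apriori} we bound $M^{-1}$ outside an event of small probability. In Section~\ref{sec:field} we show that $\tilde\chi$ solves \eqref{eq:system} up to an error of mean square $O(1/N)$. Section~\ref{sec:proof} deduces the theorem.

\section{A priori estimates}\label{sec:apriori}

The invertibility of both $M$ and $H_N+\lambda$ comes from a bound on the Hilbert-Schmidt norm of $T$. Let
\[
Z_N=\{Y_N:\ \|T\|_{HS}\le 1/(2m)\}.
\]

\begin{lemma}\label{lm:apriori}
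There is a constant $c_0$, depending only on $V$ and $W$, such that for all $\lambda>0$ and $N$
\[
P_N(Z_N^c)\le c_0\big(\lambda^{-1/2}+\lambda/N\big).
\]
On $Z_N$ we have $\|M^{-1}\|\le2m$ and $-\lambda\notin\sigma(H_N)$.
\end{lemma}

\begin{proof}
With respect to the measure that defines the norm of $\h^N$, the kernel of $T$ is $t_{ij}(x-z)\sgn V(z)$. For $i\ne j$ and every $x$, \eqref{eq:young} gives $E\,t_{ij}(x)^2\le\|W\|_2^2\|g\|_2^2$. Hence, by \eqref{eq:green},
\[
E\|T\|_{HS}^2=\frac1{N^2}\sum_{i,j=1}^N\int dx\,dz\,|V(x)||V(z)|\,E\,t_{ij}(x-z)^2
\le\|V\|_1^2\Big(\frac{\|W\|_2^2}{8\pi\sqrt\lambda}+\frac{\lambda}{16\pi^2N}\Big).
\]
Since $m$ does not depend on $\lambda$, Markov's inequality proves the first claim.

On $Z_N$ we have $\|(1+K)^{-1}T\|\le1/2$, and the Neumann series gives $\|M^{-1}\|\le2m$. Take any $\varphi\in H^2(\R^3)$ and put $f=(H_N+\lambda)\varphi$. By \eqref{eq:psiN} and \eqref{eq:system}, $\varphi=g*f-SM^{-1}U(g*f)$, so that $\|\varphi\|_2\le C\|(H_N+\lambda)\varphi\|_2$ by \eqref{eq:US}. As $H_N$ is selfadjoint, this means that $-\lambda\notin\sigma(H_N)$.
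\end{proof}

\section{Effective field approximation}\label{sec:field}

We now measure the error made by the trial solution \eqref{eq:trial}.

\begin{proposition}\label{prop:error}
If $\lambda>0$ and $-\lambda\notin\sigma(H)$, then $E\big(d_N(-\lambda)^2\,\mathbf 1_{Z_N}\big)\le C/N$.
\end{proposition}

The proof requires some notation and one lemma. The operator $B=(-\Delta+\lambda)(H+\lambda)^{-1}$ is bounded, since $H$ has domain $H^2(\R^3)$, and $\psi=g*(Bf)$. Let $\Psi(x)$ be the linear functional $f\mapsto\psi(x)$. It is an element of the Hilbert space dual to $L^2(\R^3)$, whose norm we write $\|\cdot\|_*$. By \eqref{eq:green},
\begin{equation}\label{eq:Psi}
\|\Psi(x)\|_*\le C,\qquad\|\Psi(x+h)-\Psi(x)\|_*^2\le C|h| .
\end{equation}
The field produced by the trial solution is
\[
S\tilde\chi=\frac1N\sum_{j=1}^N\psi(y_j)\,\tilde g_N(\cdot-y_j),\qquad
\tilde g_N(x)=\int dz\,g\Big(x-\frac zN\Big)V(z)\phi_0(z).
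\]
Minkowski's inequality, \eqref{eq:green} and the definition of $a$ give
\begin{equation}\label{eq:gN}
\|\tilde g_N\|_2\le C,\qquad
\|\tilde g_N-4\pi a\,g\|_2\le\int dz\,\Big(\frac{|z|}{4\pi N}\Big)^{1/2}|V(z)\phi_0(z)|\le\frac C{\sqrt N},
\end{equation}
where the integral converges because $|z|^{1/2}$ and $\phi_0$ both belong to $\h$. To compare this field with its expected limit, we set, for $i=0,1,\dots,N$,
\[
F_i(x)=4\pi a\int dy\,W(y)\,g(x-y)\Psi(y)-\frac1N\sum_{\substack{j=1\\ j\ne i}}^N\tilde g_N(x-y_j)\Psi(y_j).
\]
Each $F_i(x)$ is again a linear functional of $f$. For $i=0$ no term is omitted, so $F_0(\cdot)f=4\pi a\,g*(W\psi)-S\tilde\chi$. For $i\ge1$ the function $F_i$ is independent of $y_i$.

\begin{lemma}\label{lm:variance}
For all $1\le i\le N$ and $h\in\R^3$,
\[
E\int dx\,\|F_0(x)\|_*^2\le\frac CN,\qquad E\,\|F_i(y_i+h)\|_*^2\le\frac CN ,
\]
with $C$ independent of $i$ and $h$.
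\end{lemma}

\begin{proof}
For $0\le i\le N$, the sum in $F_i(x)$ has $n\in\{N-1,N\}$ independent, identically distributed terms with values in a Hilbert space. We write the mean square as the squared mean plus the variance. For almost every $x$ this gives
\begin{align*}
E\|F_i(x)\|_*^2\le{}&\Big\|\int dy\,W(y)\Big(4\pi a\,g-\frac nN\tilde g_N\Big)(x-y)\,\Psi(y)\Big\|_*^2\\
&+\frac n{N^2}\int dy\,W(y)\,\tilde g_N(x-y)^2\,\|\Psi(y)\|_*^2 .
\end{align*}
By Jensen's inequality, \eqref{eq:Psi} and $|1-n/N|\le1/N$, it follows that
\[
E\|F_i(x)\|_*^2\le C\,(W*k_N)(x),\qquad k_N=(\tilde g_N-4\pi a\,g)^2+\frac1N\,\tilde g_N^2 ,
\]
and $\|k_N\|_1\le C/N$ by \eqref{eq:gN}. Integration in $x$ proves the first bound. For the second, independence allows us to put $x=y+h$ and integrate against $W(y)dy$, and then \eqref{eq:young} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
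Let $r=U(g*f)-M\tilde\chi$ be the residual of the trial solution. The equation $(H+\lambda)\psi=f$ reads
\begin{equation}\label{eq:psi}
\psi+4\pi a\,g*(W\psi)=g*f .
\end{equation}
On $Z_N$ the function $\psi_N=(H_N+\lambda)^{-1}f$ exists by Lemma~\ref{lm:apriori}, and $U\psi_N=\tilde\chi+M^{-1}r$ by \eqref{eq:system}. Subtracting \eqref{eq:psi} from \eqref{eq:psiN} we find
\begin{equation}\label{eq:difference}
\psi_N-\psi=F_0(\cdot)f-SM^{-1}r .
\end{equation}

To compute $r$ we use \eqref{eq:psi} and the scattering equation, which gives $(1+K)\tilde\chi_i=\psi(y_i)$. The term $j\ne i$ of $(T\tilde\chi)_i(x)$ equals $N^{-1}\psi(y_j)\,\tilde g_N(y_i+x/N-y_j)$. Therefore
\[
r_i(x)=\Big[\psi\Big(y_i+\frac xN\Big)-\psi(y_i)\Big]
-\frac{\psi(y_i)}N\int dz\,t_{ii}(x-z)V(z)\phi_0(z)
+F_i\Big(y_i+\frac xN\Big)f .
\]
Let $\|f\|_2\le1$. By \eqref{eq:Psi} and \eqref{eq:green}, the first term is bounded by $C(|x|/N)^{1/2}$ and the second by $C/N$. Since $(1+|x|)V$ is integrable,
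\[
\|r\|^2\le\frac CN+\frac CN\sum_{i=1}^N\int dx\,|V(x)|\,\Big\|F_i\Big(y_i+\frac xN\Big)\Big\|_*^2 .
\]
On $Z_N$ we have $\|SM^{-1}\|\le C$, by \eqref{eq:US} and Lemma~\ref{lm:apriori}. Taking the supremum over $f$ in \eqref{eq:difference}, we obtain on $Z_N$
\[
d_N(-\lambda)^2\le2\int dx\,\|F_0(x)\|_*^2+\frac CN+\frac CN\sum_{i=1}^N\int dx\,|V(x)|\,\Big\|F_i\Big(y_i+\frac xN\Big)\Big\|_*^2 .
\]
By Lemma~\ref{lm:variance}, the expectation of the right hand side over all configurations is at most $C/N$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

It remains to choose an auxiliary value of $\lambda$ that makes $Z_N$ likely, and to pass from $-\lambda$ to the given point $\zeta$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\zeta\notin\sigma(H)$ and $\delta>0$. Choose $\lambda>0$ so large that $-\lambda\notin\sigma(H)$ and $c_0\lambda^{-1/2}\le\delta/4$. By Lemma~\ref{lm:apriori}, $P_N(Z_N^c)\le\delta/2$ for large $N$. By Proposition~\ref{prop:error} and Markov's inequality there is then a constant $L_0$ such that, for large $N$, the event
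\begin{equation}\label{eq:event}
d_N(-\lambda)\le L_0N^{-1/2}
\end{equation}
has probability at least $1-\delta$. On this event set $R_N=(H_N+\lambda)^{-1}$, $R=(H+\lambda)^{-1}$ and
\[
A_N=(H_N-\zeta)R_N=1-(\zeta+\lambda)R_N,\qquad A=(H-\zeta)R=1-(\zeta+\lambda)R .
\]
The operator $A$ has a bounded inverse because $\zeta\notin\sigma(H)$, and $\|A_N-A\|\le|\zeta+\lambda|L_0N^{-1/2}$. Hence, for $N$ beyond a deterministic threshold, $A_N$ is invertible and $\|A_N^{-1}\|\le2\|A^{-1}\|$. It follows that $\zeta\notin\sigma(H_N)$ and
\[
(H_N-\zeta)^{-1}-(H-\zeta)^{-1}=A_N^{-1}R_N-RA^{-1}=A_N^{-1}(R_N-R)A^{-1}.
\]
Together with \eqref{eq:event}, this proves \eqref{eq:main} with $L=2\|A^{-1}\|^2L_0$.

Finally, let $\lambda$, $f$, $\varepsilon$ and $\beta$ be as in \eqref{eq:BCT}, and apply \eqref{eq:main} with $\zeta=-\lambda$. Since $LN^{\beta-1/2}\|f\|_2\le\varepsilon$ for large $N$, the upper limit of the probability in \eqref{eq:BCT} is at most $\delta$. As $\delta>0$ is arbitrary, \eqref{eq:BCT} follows.
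\end{proof}

\end{document}
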